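# Universal form of the Berezinskii-Kosterlitz-Thouless singularity of on-site atom number fluctuations in the one-dimensional Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the variance of the on-site atom number is singular at the superfluid–Mott insulator transition of the one-dimensional Bose-Hubbard model, at any integer filling and on both sides of the transition. The singular part of the ground-state energy is usually taken to be a real exponential with a free amplitude. We find that it is instead a principal-value integral of the squared Mott gap, with the universal coefficient $1/16\pi$, and we evaluate it in closed form. The $p$-th derivative of the variance at the critical point then grows factorially. Its nearest extremum approaches the critical point as $4B^2/27p^2$, where $B$ governs the closing of the gap. The derivation assumes the standard renormalization-group description of the transition and fixes the universal function from an exactly solvable chain.

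## I. Introduction

Cold atoms in optical lattices realize the Bose-Hubbard (BH) model, and their occupation statistics can be recorded site by site [1]. In one dimension and at integer filling, this model has a quantum Berezinskii-Kosterlitz-Thouless (BKT) transition [2,3]. Such a transition is hard to see in a local observable, because no derivative of the energy diverges at it.

Łącki and Damski [4] studied the variance of the on-site atom number as a function of the tunneling $J$. They found numerically that its first three derivatives have extrema inside the Mott phase. They fitted these features by adding a polynomial background to the contribution of

$$
\mathcal E_{\rm sing}=A\exp\left(-\frac{2B}{\sqrt{J_c-J}}\right)\sim\xi^{-2},\tag{1}
$$

where $\mathcal E$ is the energy per site, $J_c$ the critical point and $\xi$ the correlation length. The amplitude $A$ was free. At unit filling the fit gave $B=1.465(3)$, below the values $1.59$–$1.84$ obtained from other observables [5–7]. They left this discrepancy open.

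Equation (1) goes back to Kosterlitz [8], and it is also the form used for the classical XY model [9,10]. Recent rigorous work on that model treats analyticity in the disordered phase [11] and the divergence of $\xi$ [12].

More is known for integrable systems. In the F model, the expansion about the transition diverges, and the free energy continued from one phase misses that of the other by a small imaginary amount [13,14]. The bulk energy of the sine-Gordon theory is known exactly [15], and such terms have been related to divergent series [16]. To our knowledge, these facts have not been turned into a formula for a non-integrable model.

We therefore ask three questions. What replaces (1) in the BH model? Is its amplitude really free? What do the extrema say about the critical point? To answer them, we match the BH model to a solvable chain along the renormalization-group (RG) flow. Such matching was used by Hasenbusch, Marcu and Pinn to locate roughening transitions [17]. Here it is applied to the energy.

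Section II defines the model and states our hypothesis. Section III treats the solvable chain, and Sec. IV derives the main result. Section V discusses derivatives of the variance, and Sec. VI is a summary. Appendix A covers double filling, and Appendix B contains technical details.

## II. Model

We consider the infinite chain

$$
\hat H=-J\sum_i\left(\hat a^\dagger_{i+1}\hat a_i+{\rm h.c.}\right)+\frac12\sum_i\hat n_i(\hat n_i-1)
$$

at a fixed integer filling $n$. It is a Mott insulator for $J<J_c$ and a superfluid for $J>J_c$. By the Feynman-Hellmann theorem, the variance ${\rm Var}=\langle\hat n_i^2\rangle-n^2$ satisfies [4]

$$
\frac{d\,{\rm Var}}{dJ}=-2J\,\frac{d^2\mathcal E}{dJ^2}.\tag{2}
$$

Near $J_c$, the low-energy physics is that of the sine-Gordon theory [3]. On the Mott side, particles and holes are solitons and antisolitons with dispersion $\sqrt{m^2+v^2q^2}$. The Mott gap is $\Delta=2m$, and the correlation length is $\xi=v/m$. On the superfluid side, the Luttinger parameter $K$ equals the scaling dimension of the umklapp operator, and $K=2$ at $J_c$.

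We assume that the transition is in the BKT universality class in the usual RG sense [18–20].

**Hypothesis (U).** Near their transitions, the BH chain and the chain of Sec. III are described by one regularized sine-Gordon theory. Its two couplings $c=(c_1,c_2)$ are the stiffness and the umklapp amplitude. For either chain,

$$
\mathcal E=\mathcal E_0+v\,f(c),\qquad \xi^{-1}=r(c),\tag{3}
$$

with the same functions $f$ and $r$, and the following hold.

1. The quantities $\mathcal E_0$, $v>0$ and $c$ are analytic in the parameter driving the transition. The curve $c$ crosses the critical separatrix transversally, at a non-zero umklapp amplitude.

2. Under a change of scale by $e^\ell$,
$$
\frac{dc}{d\ell}=\beta(c),\qquad \frac{df}{d\ell}=2f-\sigma(c),\qquad \frac{dr}{d\ell}=r,\tag{4}
$$
where $\beta$ and $\sigma$ are analytic near the separatrix.

3. The couplings omitted from (3) give only corrections to scaling. These change non-analytic terms by relative amounts of order $\xi^{-2}$, up to powers of $\ln\xi$. If a term is an integral over the Mott phase, this estimate applies to its integrand.

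We write $\doteq$ for equality up to corrections to scaling and up to functions analytic at the critical point. Three comments are useful here.

First, (U) does not specify the singularity of $f$. That is what we have to find.

Second, item 3 is the standard power counting for irrelevant operators of dimension four [20]. The BH model also has operators of dimension three. They are odd under particle-hole exchange, so they enter $\mathcal E$ and $\Delta$ only at second order and obey the same estimate.

Third, the insulating ground state of the solvable chain is doubly degenerate, whereas the Mott state is unique. This reflects the compactification of the sine-Gordon field. It affects neither the energy density nor the soliton mass.

## III. Solvable chain

Our reference system consists of hard-core bosons at half filling,

$$
\hat H_{\rm ref}=\sum_i\left[-\tfrac12\left(\hat b^\dagger_{i+1}\hat b_i+{\rm h.c.}\right)+V\left(\hat n_i-\tfrac12\right)\left(\hat n_{i+1}-\tfrac12\right)\right].
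$$

This is the XXZ chain, which has a BKT transition at $V=1$. We use the following Bethe-ansatz results [21,22]. For $V=\cosh\gamma>1$,

$$
\mathcal E_{\rm ref}=\frac V4-\sinh\gamma\left[\frac12+2\sum_{j\ge1}\frac1{e^{2j\gamma}+1}\right],\tag{5}
$$

and for $V=\cos\kappa<1$,

$$
\mathcal E_{\rm ref}=\frac V4-\sin\kappa\int_0^\infty\frac{\sinh[(\pi-\kappa)y]}{\sinh(\pi y)\cosh(\kappa y)}\,dy.\tag{6}
$$

Both phases are covered by the single variable $w=\gamma^2/\pi^4=-\kappa^2/\pi^4$. The coupling $V$ and the velocity $v_{\rm ref}=\pi\sinh\gamma/2\gamma$ are analytic in $w$, and $dV/dw\neq0$ at $w=0$. The correlation length and the dimension of the umklapp operator are

$$
\xi_{\rm ref}^{-1}=4e^{-1/(2\sqrt w)}\left[1+O\!\left(e^{-1/\sqrt w}\right)\right]\quad(w>0),\qquad
K=\frac2{1-\pi\sqrt{-w}}\quad(w<0).\tag{7}
$$

Let $G(s)=e^{-1/\sqrt s}$ for $s>0$ and $G(s)=0$ otherwise. Define

$$
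\Phi(w)={\rm P}\!\int_0^\infty G(s)\left[\frac1{s-w}-\frac1s\right]ds
=2w\,{\rm P}\!\int_0^\infty\frac{\tau e^{-\tau}\,d\tau}{1-w\tau^2},\tag{8}
$$

where P denotes the principal value and $s=\tau^{-2}$. Since $G$ is smooth, $\Phi$ is infinitely differentiable on the real line. For $w>0$, partial fractions express it through exponential integrals:

$$
\Phi(w)=e^{-x}\,{\rm Ei}(x)+e^{x}\,{\rm Ei}(-x),\qquad x=1/\sqrt w.\tag{9}
$$

Appendix B shows that (5) and (6) are exactly the same expression,

$$
\mathcal E_{\rm ref}=\frac V4-\frac{2v_{\rm ref}}\pi\left[\ln2+2\sum_{j\ {\rm odd}}\ \sum_{l\ge1}\Phi\!\left(\frac w{j^2l^2}\right)\right],\tag{10}
$$

where $j$ runs over positive odd integers.

The term $(j,l)$ is the integral (8) with $G$ replaced by $G^{jl}$. By (7), the densities with $jl\ge2$ add up to $O(\xi^{-4})$, so they are corrections to scaling. Hence

$$
\mathcal E_{\rm ref}\doteq-\frac{4v_{\rm ref}}\pi\,\Phi(w).\tag{11}
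$$

Equation (10) contains no separate term of the form (1). The next question is whether this survives when integrability is lost.

## IV. BKT singularity

**Main result.** Assume (U). For every integer filling there are functions $w(J)$ and $\xi_0(J)>0$, analytic at $J_c$, with

$$
w(J)=\frac{J_c-J}{4B^2}+O\!\left((J_c-J)^2\right),
$$

such that, up to corrections to scaling,

$$
\xi=\xi_0\,e^{1/(2\sqrt w)}\quad(J<J_c),\qquad K=\frac2{1-\pi\sqrt{-w}}\quad(J>J_c).\tag{12}
$$

On both sides of the transition,

$$
\boxed{\ \mathcal E(J)\doteq-\frac{v}{4\pi\xi_0^2}\,\Phi(w)\doteq\frac1{16\pi}\,{\rm P}\!\int_{J_0}^{J_c}\frac{\Delta^2(J')}{v(J')}\,\frac{dJ'}{J'-J}\ }\tag{13}
$$

where $J_0<J_c$ is any fixed point sufficiently close to $J_c$.

**Derivation.** Let $\varphi_\ell$ be the flow generated by $\beta$. The critical couplings of both chains lie on the incoming separatrix. This is a single trajectory, and $\beta$ does not vanish on it. The two points are therefore joined by a finite RG time, which may have either sign.

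Consider the analytic map $(w,\lambda)\mapsto\varphi_\lambda(c_{\rm ref}(w))$. Its Jacobian at $w=0$ is non-zero, because $c_{\rm ref}$ is transverse to the flow and the flow preserves transversality. The analytic inverse function theorem gives

$$
c_{\rm BH}(J)=\varphi_{\lambda(J)}\big(c_{\rm ref}(w(J))\big),
$$

with $w$ and $\lambda$ analytic and $w(J_c)=0$. The BH curve is also transverse, so $w'(J_c)\neq0$. This derivative is negative, since $w>0$ is the gapped side, and we write it as $-1/4B^2$.

Integrating (4) from $0$ to $\lambda$ yields

$$
r(c_{\rm BH})=e^\lambda r(c_{\rm ref}),\qquad
f(c_{\rm BH})=e^{2\lambda}\left[f(c_{\rm ref})-\int_0^\lambda e^{-2\ell}\sigma\big(\varphi_\ell(c_{\rm ref})\big)\,d\ell\right].\tag{14}
$$

The first relation and (7) give $\xi$ in (12), with $\xi_0=e^{-\lambda}/4$. For $w<0$, both chains flow to the same Gaussian fixed point, which gives $K$.

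The integral in (14) has an analytic integrand and a finite range, so it is analytic in $J$. Equations (3) and (11) then give

$$
\mathcal E\doteq v\,e^{2\lambda}\,\frac{\mathcal E_{\rm ref}}{v_{\rm ref}}\doteq-\frac{4v\,e^{2\lambda}}\pi\,\Phi(w).
$$

Substituting $4e^{2\lambda}=1/4\xi_0^2$ removes the unknown $\lambda$ and gives the first form of (13).

For the second form, set $\mathcal A=v/4\xi_0^2$ and

$$
g(J)=\mathcal A(J)\,G(w(J))=\frac v{4\xi^2}=\frac{\Delta^2}{16v}\qquad(J<J_c).
$$

In (8), the subtraction term and the range $s>w(J_0)$ contribute analytic functions. In the remaining integral put $s=w(J')$. Because $w'\neq0$, the difference

$$
\frac{\mathcal A(J)\,w'(J')}{w(J')-w(J)}-\frac{\mathcal A(J')}{J'-J}
$$

is analytic in both variables, so it too contributes an analytic function. What remains is $\pi^{-1}\,{\rm P}\!\int g(J')\,dJ'/(J'-J)$. This completes the derivation.

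Combining (2) and (13), we obtain

$$
\frac{d\,{\rm Var}}{dJ}\doteq\frac J{2\pi}\,\frac{d^2}{dJ^2}\left[\frac v{\xi_0^2}\,\Phi(w)\right].\tag{15}
$$

On the superfluid side this reads

$$
\frac{d\,{\rm Var}}{dJ}\doteq\frac J{4\pi}\int_{J_0}^{J_c}\frac{\Delta^2(J')}{v(J')}\,\frac{dJ'}{(J-J')^3}.\tag{16}
$$

The singular part of the variance thus has no adjustable parameter once the gap and the velocity are known. It is also present in the superfluid, where it is fixed by the gap of the other phase.

Equation (13) shows where the exponential (1) belongs. Continue the superfluid energy around $J_c$ through the upper or lower half-plane. On the Mott side, the integral then gives

$$
\mathcal E^{\pm}(J)=\mathcal E(J)\pm i\,\frac{\Delta^2}{16v},\tag{17}
$$

up to terms of order $\xi^{-4}$. The exponential is therefore purely imaginary and has a universal amplitude. The physical energy is the average of the two continuations, and no real term proportional to $\xi^{-2}$ is added to it. The structure resembles the dispersion relation for the free energy at a first-order transition [23].

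There is a separate check on (17). For $v=1$, the sine-Gordon bulk energy is $-(m^2/4)\tan(\pi\zeta/2)$, where $\zeta=K/(2-K)$ [15]. The gapped side of a generic BKT transition corresponds to imaginary $\zeta$ [24], with $|\zeta|\to\infty$ at the transition. The bulk energy then tends to $\pm im^2/4=\pm i\Delta^2/16$, in agreement with (17).

## V. Derivatives of the variance

Write $u=J_c-J$. Differentiating (2) gives

$$
{\rm Var}^{(p)}=-2J\,\mathcal E^{(p+1)}-2(p-1)\,\mathcal E^{(p)}.\tag{18}
$$

### A. Critical point

By (13), the singular contribution to $\mathcal E^{(k)}(J_c)$ is $(-1)^{k+1}(k!/\pi)\int g\,u^{-k-1}du$. Near $J_c$ we have $g=\mathcal A(J_c)\,e^{-2B/\sqrt u}\,[1+O(\sqrt u)]$, and

$$
\int_0^\infty e^{-2B/\sqrt u}\,u^{-k-1}\,du=\frac{2\,(2k-1)!}{(2B)^{2k}}.
$$

An extra factor $\sqrt u$ reduces this integral by a factor of order $1/k$. Analytic terms contribute at most $C^kk!$ for some constant $C$. Corrections to scaling have $2B$ in place of $B$, so they are exponentially smaller in $k$. Equation (18) therefore gives

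$$
{\rm Var}^{(p)}(J_c)=(-1)^{p+1}\,\frac{J_c\,v}{\pi\xi_0^2}\,\frac{(p+1)!\,(2p+1)!}{(2B)^{2p+2}}\left[1+O\!\left(\frac1p\right)\right],\tag{19}
$$

with $v$ and $\xi_0$ evaluated at $J_c$.

All derivatives are finite, but the Taylor series has zero radius of convergence. This excludes (1) with an analytic background for every choice of $A$ and $B$, because that combination has a convergent Taylor series at $J_c$.

Reference [4] inferred from (1) that derivatives at $J_c$ come entirely from the non-universal background. According to (19), the high derivatives are instead dominated by the universal part.

### B. Extrema

At leading order, (15) gives

$$
{\rm Var}^{(p)}\propto(-1)^{p+1}\,\Phi^{(p+1)}\!\left(\frac u{4B^2}\right).\tag{20}
$$

The extrema of ${\rm Var}^{(p)}$ are then the sign changes of $\Phi^{(k)}$ with $k=p+2$. Under (1) they would be the sign changes of $G^{(k)}$. The following statement compares the two and does not depend on (U).

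**Proposition.** Let $k\ge2$. The function $G^{(k)}$ has exactly $k-1$ positive zeros $s_1<\dots<s_{k-1}$. The function $\Phi^{(k)}$ is positive for $w\le0$ and changes sign in each of the intervals $(0,s_1),(s_1,s_2),\dots,(s_{k-2},s_{k-1})$.

**Proof.** We adapt the classical interlacing argument for functions of the second kind. With $x=s^{-1/2}$, differentiation gives

$$
G^{(k)}(s)=2^{-k}x^{2k+1}P_k(x)\,e^{-x},\qquad P_1=1,\quad P_{k+1}=(x-2k-1)P_k-xP_k'.\tag{21}
$$

The polynomial $P_k$ is monic of degree $k-1$. Every derivative of $G$ vanishes at $0$ and at infinity, so Rolle's theorem gives at least $k-1$ positive zeros of $G^{(k)}$. Hence there are exactly $k-1$, all simple, and $G^{(k)}(s)$ has the sign of $\prod_j(s_j-s)$ for $s>0$.

Since $G^{(k)}=O(s^{-k-1/2})$ at infinity, integration by parts gives

$$
\Phi^{(k)}(w)={\rm P}\!\int_0^\infty\frac{G^{(k)}(s)}{s-w}\,ds,\qquad
\int_0^\infty s^jG^{(k)}(s)\,ds=0\quad(0\le j\le k-2).
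$$

For $w\le0$, the first integral equals $k!\int_0^\infty G(s)(s-w)^{-k-1}ds$, which is positive.

Now fix $i$ and let $Q(s)=\prod_{j\ne i}(s_j-s)$. The polynomial $[Q(s)-Q(s_i)]/(s-s_i)$ has degree below $k-2$, so its integral against $G^{(k)}$ vanishes. Therefore

$$
Q(s_i)\,\Phi^{(k)}(s_i)=\int_0^\infty\frac{Q(s)\,G^{(k)}(s)}{s-s_i}\,ds<0,
$$

because the integrand is nowhere positive. The sign of $Q(s_i)$ is $(-1)^{i-1}$, so the sign of $\Phi^{(k)}(s_i)$ is $(-1)^i$. Together with $\Phi^{(k)}(0)>0$, this proves the claim. ∎

Thus the scaling form (20) has extrema at every order, and all of them lie strictly inside the Mott phase. Moving away from $J_c$, one first meets a maximum of ${\rm Var}'$, a minimum of ${\rm Var}''$, and a maximum followed by a minimum of ${\rm Var}'''$. This is the pattern observed in [4].

The Proposition also explains why (1) can fit the data. Its derivatives have the same sequence of extrema, displaced away from $J_c$. If $w_1<s_1$ is the first sign change of $\Phi^{(k)}$, matching the nearest extremum with (1) returns

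$$
B_{\rm fit}=B\sqrt{w_1/s_1}<B.
$$

The exponential ansatz is therefore biased towards small $B$.

Finally, a saddle-point calculation (Appendix B) locates the extremum $J_p$ of ${\rm Var}^{(p)}$ nearest to the transition:

$$
J_c-J_p\simeq\frac{4B^2}{27p^2}\qquad(p\to\infty).\tag{22}
$$

The off-critical extrema thus converge to the critical point, at a rate set by $B$ alone.

### C. Comparison with published data

An extremum observed at $J$, and predicted at $x=w^{-1/2}$, gives the reading $B=\tfrac12x\sqrt{J_c-J}$. The table applies this to the unit-filling positions reported in [4], with their value $J_c=0.3$. The values of $x$ follow from (21) and (23) and from tabulated exponential integrals. We have performed no simulations.

| Extremum | $J$ from [4] | $x$ for $\Phi$ | $x$ for (1) | $B$ from $\Phi$ | $B$ from (1) |
|---|---|---|---|---|---|
| maximum of ${\rm Var}'$ | 0.176 | 10.7 | 6.8 | 1.88 | 1.20 |
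| minimum of ${\rm Var}''$ | 0.247 | 15.4 | 10.9 | 1.77 | 1.25 |
| maximum of ${\rm Var}'''$ | 0.266 | 20.2 | 15.2 | 1.86 | 1.40 |
| minimum of ${\rm Var}'''$ | 0.198 | 11.6 | 8.7 | 1.85 | 1.39 |

The four readings have a spread of about 6% with $\Phi$ and about 15% with (1). Those from (1) lie below all independent determinations. Those from $\Phi$ lie around the upper end of the range $1.59$–$1.84$.

This is a consistency check and not a new measurement of $B$. Equation (20) omits the analytic background, the variation of $J$, $v$ and $\xi_0$, and the curvature of $w(J)$. These matter at such low orders, and the data also have finite-size errors. The comparison does show that the bias of (1) has the right sign, and is large enough, to account for the low value found in [4].

## VI. Summary

We have replaced the exponential ansatz for the BKT singularity of the BH chain by (13). This formula holds on both sides of the transition and at every integer filling. It has no free amplitude, and it includes all corrections in powers of $J_c-J$ through the analytic functions $w$, $v$ and $\xi_0$. It yields the derivatives of the variance at the critical point, Eq. (19), and the limiting positions of their extrema, Eq. (22). We close with three comments.

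First, the statements about the BH model rest on hypothesis (U), which we have not proved. The representation (10) and the Proposition do not require it.

Second, the result can be tested. One can compute the gap and the velocity, insert them into (15), and compare with the variance, leaving only the analytic background to be fitted. Unlike (1), this also predicts the singular part on the superfluid side.

Third, the argument extends to other observables. Add $\epsilon\sum_i\hat O_i$ to the Hamiltonian, where $\hat O_i$ is local and respects its symmetries. If (U) holds with analytic dependence on $\epsilon$, then $\langle\hat O_i\rangle\doteq-\pi^{-1}\partial_\epsilon[\mathcal A\,\Phi(w)]$. This covers the probability of each on-site occupation, as well as the on-site parity recorded by quantum gas microscopes.

## Appendix A: Double filling factor

The universal function does not depend on the filling, so the same values of $x$ apply for $n=2$. The positions reported in [4], with $J_c=0.18$, give the following readings.

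| Extremum | $J$ from [4] | $B$ from $\Phi$ | $B$ from (1) |
|---|---|---|---|
| maximum of ${\rm Var}'$ | 0.107 | 1.45 | 0.92 |
| minimum of ${\rm Var}''$ | 0.146 | 1.42 | 1.00 |
| maximum of ${\rm Var}'''$ | 0.157 | 1.53 | 1.15 |
| minimum of ${\rm Var}'''$ | 0.118 | 1.44 | 1.08 |

The spread is about 8% with $\Phi$ and about 22% with (1). The reservations of Sec. V C apply here too.

## Appendix B: Technical details

**Derivation of (10).** We use the expansion

$$
\tanh z=\sum_{j\ {\rm odd}}\frac{8z}{j^2\pi^2+4z^2}.
$$

For $w<0$, the integrand of (6) equals

$$
(1-\tanh\kappa y)-2\tanh(\kappa y)\sum_{l\ge1}e^{-2\pi ly}.
$$

The first part integrates to $\kappa^{-1}\ln2$. In the second, we expand $\tanh\kappa y$ and integrate term by term, which is allowed because all terms have the same sign. The substitution $\tau=2\pi ly$ gives

$$
\int_0^\infty\frac{8\kappa y\,e^{-2\pi ly}}{j^2\pi^2+4\kappa^2y^2}\,dy=-\frac1\kappa\,\Phi\!\left(\frac w{j^2l^2}\right).
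$$

Since $\sin\kappa/\kappa=2v_{\rm ref}/\pi$, this is (10).

For $w>0$, the bracket in (5) equals $\frac12\sum_{j\in\mathbb Z}(1-\tanh\gamma|j|)$. Poisson summation turns it into

$$
\frac{\ln2}\gamma+2\sum_{l\ge1}{\rm Re}\int_0^\infty(1-\tanh\gamma y)\,e^{2\pi ily}\,dy.
$$

Rotate the contour to $\arg y=\pi/4$. The constant term gives $i/2\pi l$, which has no real part. On this ray $|j^2\pi^2+4\gamma^2y^2|\ge j^2\pi^2$, so the expansion of $\tanh\gamma y$ can again be integrated term by term.

In each term, rotate further to $y=i\tau/2\pi l$. The contour now passes beside one simple pole. The $\tau$ integrand is real, so the half-residue is imaginary and the real part is the principal value:

$$
-{\rm Re}\int\frac{8\gamma y\,e^{2\pi ily}}{j^2\pi^2+4\gamma^2y^2}\,dy
=\frac{2\gamma}{\pi^4j^2l^2}\,{\rm P}\!\int_0^\infty\frac{\tau e^{-\tau}\,d\tau}{1-w\tau^2/j^2l^2}
=\frac1\gamma\,\Phi\!\left(\frac w{j^2l^2}\right).
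$$

This gives (10) again. The double sum converges because $\Phi(w)=2w+O(w^2)$.

As a check, (10) gives $\mathcal E_{\rm ref}=\frac14-\ln2$ and $d\mathcal E_{\rm ref}/dV=\mathcal E_{\rm ref}/3$ at $V=1$. The second relation is required by SU(2) symmetry.

**Derivatives of $\Phi$.** Applying $d/dw=-(x^3/2)\,d/dx$ repeatedly to (9) gives

$$
\Phi^{(k)}=2^{-k}x^{2k}\left\{x\left[P_k(x)\,e^{-x}{\rm Ei}(x)-P_k(-x)\,e^x{\rm Ei}(-x)\right]+T_k(x)\right\},\tag{23}
$$

where $T_1=-2$ and $T_{k+1}=-x[P_k(x)-P_k(-x)]-2kT_k-xT_k'$. The cases used in the tables are:

| $k$ | $P_k$ | $T_k$ |
|---|---|---|
| 3 | $x^2-9x+15$ | $-2x^2-16$ |
| 4 | $x^3-18x^2+87x-105$ | $34x^2+96$ |
| 5 | $x^4-30x^3+285x^2-975x+945$ | $-2x^4-514x^2-768$ |

**Derivation of (22).** For $w>0$,

$$
\Phi^{(k)}(w)=k!\,{\rm Re}\int\frac{G(s)\,ds}{(s-w)^{k+1}},
$$

where the contour runs from $0$ to $\infty$ and passes below $w$. Set $s=z^2/4k^2$ and $w=\omega/4k^2$. Up to a positive factor, the integral becomes

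$$
\int e^{-kS(z)}\,\frac{z\,dz}{z^2-\omega},\qquad S(z)=\frac2z+\ln(z^2-\omega).
$$

The saddle points satisfy $z^2-z^3=\omega$. For positive $z$, the left side has its maximum $4/27$ at $z=2/3$.

For $0<\omega<4/27$ there are two positive saddles $z_-<z_+$. The contour can follow the steepest-descent line from $0$ to $z_-$, and then the real axis to infinity. The modulus of $e^{-kS}$ increases up to $z_+$ and decreases afterwards. The real positive contribution of $z_+$ dominates, so there is no zero at large $k$.

For $\omega>4/27$ these saddles become a complex-conjugate pair, and the contour passes through one of them. At that saddle $dS/d\omega=-z^{-3}$ is not real. The phase of the integral therefore rotates, and its real part has zeros spaced by $O(1/k)$ in $\omega$. The first zero tends to $\omega=4/27$, that is, $w_1\simeq1/27k^2$.

In this window $u=O(k^{-2})$. The variation of $\mathcal A$, the curvature of $w(J)$ and the second term of (18) change the integrand by factors $1+O(1/k)$. Analytic terms and corrections to scaling are exponentially smaller in $k$. None of them moves the limit $4/27$. Setting $u=4B^2w_1$ and $k=p+2$ gives (22).
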